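# The exact range of prorepresentability for extended deformation functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manetti proved that extended deformation functors with finite-dimensional tangent space are prorepresentable up to homotopy, and asked whether every deformation functor is geometric. We show that every deformation functor whose tangent space has dimension at most $\aleph_1$ comes from a differential graded Lie algebra. We also construct one of dimension $\aleph_2$ that is not geometric, which answers the question in the negative. We find the exact thresholds for uniqueness of the Lie algebra and for existence and uniqueness of lifts of natural transformations.

## 1. Introduction

We work in ZFC, over an arbitrary field $\mathbb K$ of characteristic $0$. Let $\mathbf C$ be the category of finite-dimensional nilpotent commutative $\mathbb Z$-graded dg algebras. A surjection $A\to B$ with kernel $I$ is a *small extension* if $AI=0$, and is *acyclic* if $I$ is acyclic. Following Manetti [M], a functor $F:\mathbf C\to\mathbf{Set}$ is a *deformation functor* if it satisfies three conditions.

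- **(D0)** $F(0)$ is a point.
- **(D1)** The map $F(A\times_CB)\to F(A)\times_{F(C)}F(B)$ is surjective when $A\to C$ is surjective. It is bijective if, moreover, $C$ is acyclic and $C^2=0$.
- **(D2)** $F$ sends acyclic small extensions to bijections.

Put $T^iF=F(\mathbb K[i-1])$ and $TF=\bigoplus_i T^iF$. A dg Lie algebra (DGLA) $L$ gives the deformation functor $\mathrm{Def}_L(A)=MC(L\otimes A)/\text{gauge}$, with $T^i\mathrm{Def}_L=H^i(L)$.

Requiring only surjections in (D2) defines a *predeformation functor* $G$. It has a universal deformation functor $G^+$. A deformation functor is *geometric* if it is $G^+$ for some such $G$ preserving fibre products. Every $\mathrm{Def}_L$ is geometric.

### Previous results

Manetti [M, Theorem 4.5 and Corollary 4.6] proved that a deformation functor with $\dim TF<\infty$ is prorepresented up to homotopy by the dual of an $L_\infty$-algebra. Equivalently, it has the form $\mathrm{Def}_L$. This gives an equivalence of categories when morphisms are taken up to prohomotopy. In [M, §7] he notes that representability also holds if each $T^iF$ is finite-dimensional, proves it for geometric functors, and leaves open whether every deformation functor is geometric.

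The later theorems without finiteness hypotheses assume more data.

- Pridham [P1] and Lurie [Lu] use space-valued functors. The objects of [P1] correspond to Manetti's geometric functors.
- Guan, Lazarev, Sheng and Tang [GLST, Theorem 6.3] and Pridham [P2, Theorem 2.6] use set-valued functors that are given on all pro-Artinian algebras and preserve infinite products.

A statement with no size hypothesis appears in [Bo, Theorem 3.3.3] for a noncommutative variant, which we do not treat. Theorem 2(a) below shows that the corresponding statement for Manetti's functors is false.

### New results

Write $[L,M]$ for the morphisms in the homotopy category $\mathrm{Ho}$ of DGLAs.

**Theorem 1.**

- **(a)** Every deformation functor $F$ with $\dim TF\le\aleph_1$ is isomorphic to $\mathrm{Def}_L$ for some DGLA $L$.
- **(b)** If $\dim H(L)\le\aleph_0$, then $[L,M]\to\mathrm{Nat}(\mathrm{Def}_L,\mathrm{Def}_M)$ is surjective for every $M$.
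- **(c)** If each $H^i(M)$ is finite-dimensional, then this map is bijective for every $L$.

**Theorem 2.**

- **(a)** There is a non-geometric deformation functor $F$ with $\dim TF=\aleph_2$ and $T^iF=0$ for $i\ne1,2$.
- **(b)** There is a non-formal DGLA $L'$ with $\mathrm{Def}_{L'}\cong\mathrm{Def}_{H(L')}$. Its cohomology has dimension $\aleph_1$ and lies in degrees $1,2,3$.
- **(c)** There is a DGLA $L$ of dimension $\aleph_0$, in degrees $1,2$, with a non-identity automorphism in $\mathrm{Ho}$ that induces the identity of $\mathrm{Def}_L$.

A morphism in $\mathrm{Ho}$ that induces an isomorphism of deformation functors is bijective on cohomology, hence invertible. The two theorems therefore give the following.

**Corollary 3.** *Let $\kappa$ be an infinite cardinal. Consider $L\mapsto\mathrm{Def}_L$ as a functor from the homotopy category of DGLAs with $\dim H(L)<\kappa$ to the category of deformation functors with $\dim TF<\kappa$.*

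| This functor is | if and only if |
|---|---|
| essentially surjective | $\kappa\le\aleph_2$ |
| full | $\kappa\le\aleph_1$ |
| injective on isomorphism classes | $\kappa\le\aleph_1$ |
| faithful | $\kappa=\aleph_0$ |

Prohomotopy of $L_\infty$-morphisms means homotopy on each finite-dimensional subcoalgebra, that is, equality of the induced natural transformations. So Manetti's equivalence of categories extends to dimension $\aleph_0$ and no further, and his prorepresentability theorem extends to $\aleph_1$ and no further. In particular, the statement "every deformation functor with $\dim TF\le2^{\aleph_0}$ is geometric" is equivalent to the continuum hypothesis.

Section 7 shows that $\aleph_1$ is also the exact bound in Schlessinger's theorem on hulls.

### Sources of ideas

Lifting along countable towers and attaching cells go back to Brown [Br]. The pattern of thresholds was suggested by the additive theory of Adams representability in triangulated categories. That theory is due to Adams, Neeman, Beligiannis, Christensen–Keller–Neeman and Muro–Raventós; see [CKN, MR], where counterexamples and dependence on the continuum hypothesis also occur. We use none of its results. The set-theoretic input, Lemma 6, is a form of a theorem of Mitchell [Mi], who built on work of Osofsky; see also [Be]. We include a proof.

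## 2. Conventions and quoted results

A *coalgebra* is a non-counital cocommutative dg coalgebra that is a union of subcoalgebras $A^\vee$ with $A\in\mathbf C$. "Finite" and "countable" refer to dimension. Put $\mathrm{Prim}\,X=\ker\Delta$. We use two standard facts: the reduced symmetric coalgebra $\bar S(P)$ is cofree, and a morphism of graded coalgebras that is injective on primitives is injective.

For a coalgebra $X$, put $h_X(A)=\mathrm{Hom}(A^\vee,X)$. For a functor $F$ on $\mathbf C$, put
$$F\langle X\rangle=\varprojlim_{C\subset X\text{ finite}}F(C^\vee)=\mathrm{Nat}(h_X,F).$$
This construction turns directed unions of coalgebras into inverse limits.

Following Schlessinger, we call $G\to F$ *smooth* if $G(A)\to G(B)\times_{F(B)}F(A)$ is surjective for every surjection $A\to B$.

We quote the following results.

**(Q1)** [M, Theorem 2.8, Lemma 2.9]. For a predeformation functor $G$, the map $G\to G^+$ is smooth and is universal among maps to deformation functors.

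**(Q2)** [M, Corollary 3.3]. A morphism of deformation functors that is bijective on tangent spaces is an isomorphism.

**(Q3)** [M, §5, Corollary 3.4]. An $L_\infty$-algebra $W$ is given by a codifferential on $C(W)=\bar S(W[1])$. The functor $MC_W=h_{C(W)}$ is a predeformation functor preserving fibre products. Put $\mathrm{Def}_W=MC_W^+$. On $\mathbb K[i-1]$, the map $MC_W\to\mathrm{Def}_W$ is the projection $Z^i(W)\to H^i(W)$. For DGLAs these are the usual functors.

**(Q4)** [Hi], [Ko, §4], [GLST, Theorem 6.2]. Every $L_\infty$-algebra is quasi-isomorphic to a DGLA, and to a minimal $L_\infty$-structure on its cohomology. Quasi-isomorphic minimal $L_\infty$-algebras are isomorphic. For a DGLA $M$, let
$$M_X=\mathrm{Hom}^*(X,X')\big|_{X'=M}=\varprojlim_{C\subset X\text{ finite}} M\otimes C^\vee$$
be the convolution DGLA. If $W$ is quasi-isomorphic to $L$ and $X=C(W)$, then $[L,M]=MC(M_X)/\exp(M_X^0)$.

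With $d_\eta=d+[\eta,-]$, the gauge action is
$$\exp(a)\cdot\eta=\eta-\frac{e^{\mathrm{ad}\,a}-1}{\mathrm{ad}\,a}(d_\eta a).\tag{1}$$
The operator in (1) is invertible and fixes every element that commutes with $a$.

## 3. Proof of Theorem 1(a)

Let $F$ be a deformation functor.

**Lemma 4.** *Let a coalgebra $Y=X+D$ be the sum of a countable subcoalgebra $X$ and a finite subcoalgebra $D$. Any elements of $F\langle X\rangle$ and $F\langle D\rangle$ that agree on $X\cap D$ have a common extension to $Y$.*

*Proof.* Write $X$ as the increasing union of finite subcoalgebras $C_k$, with $C_0=X\cap D$. Put $D_k=C_k+D$. Then $C_{k+1}\cap D_k=C_k$, so
$$D_{k+1}^\vee=C_{k+1}^\vee\times_{C_k^\vee}D_k^\vee.$$
Start with the given element on $D_0=D$. By (D1), choose inductively an element on $D_{k+1}$ that extends both the element on $D_k$ and the given element on $C_{k+1}$. ∎

An element $\xi\in F\langle X\rangle$, evaluated on the algebras $\mathbb K[i]$, gives linear maps
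$$\xi_*:Z^i(\mathrm{Prim}\,X)\to T^{i+1}F.$$
Let $\mathcal Z(X)\subset X\otimes X$ be the subcomplex of graded symmetric tensors $z$ with $(\Delta\otimes1)z=(1\otimes\Delta)z$.

A pair $(X,\xi)$ with $X$ countable can be enlarged in three ways, each preserving countability.

**(A) Adding a tangent vector.** Given $t\in T^{i+1}F$, adjoin a primitive cocycle $p$ of degree $i$. By Lemma 4 with $D=\mathbb Kp$, the element $\xi$ extends so that $\xi_*(p)=t$.

**(B) Killing a cocycle.** Let $p\neq0$ be a homogeneous primitive cocycle with $\xi_*(p)=0$. Adjoin a primitive $q$ with $dq=p$, and put $D=\mathbb Kq\oplus\mathbb Kp$. By (D2), $F\langle D\rangle$ is a point, and its restriction to $\mathbb Kp$ is $0$. So $\xi$ extends by Lemma 4.

**(C) Making $\mathcal Z(X)$ consist of coproducts.** Choose a surjective chain map $\pi:U\to\mathcal Z(X)$ with $U$ countable and acyclic. Make the complex $X\oplus U$ a coalgebra by setting $\Delta|_U=\pi$. It is the directed union of the finite subcoalgebras $C\oplus U_0$, where $C\subset X$, the subcomplex $U_0\subset U$ is acyclic, and $\pi(U_0)\subset C\otimes C$. Each map $(C\oplus U_0)^\vee\to C^\vee$ is an acyclic small extension. So $\xi$ extends uniquely by (D2).

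Now let $(t_\alpha)_{\alpha<\omega_1}$ be a homogeneous family spanning $TF$. We construct an increasing chain of countable pairs $(X_\alpha,\xi_\alpha)$ for $\alpha<\omega_1$. Start with $X_0=0$ and take unions at limit ordinals. To obtain $X_{\alpha+1}$:

1. Apply (A) to $t_\alpha$.
2. Apply (B) successively to the members of a countable homogeneous basis of $\ker(\xi_\alpha)_*$, and take the union.
3. Apply (C).

Let $(X,\xi)$ be the union of the chain, and put $P=\mathrm{Prim}\,X$. Every element of $X$ or $X\otimes X$ occurs at some stage. Hence $\xi_*$ is surjective, its kernel lies in $dP$, and $\Delta:X\to\mathcal Z(X)$ is surjective.

A graded projection $X\to P$ induces an embedding of graded coalgebras $X\subset\bar S(P)$ that is the identity on $P$. Suppose $X$ contains all words of length less than $r$, and let $z$ be a word of length $r$. Then $\Delta z\in\mathcal Z(X)$, so $\Delta z=\Delta x$ for some $x\in X$. Thus $z-x\in P$, and so $z\in X$. By induction $X=\bar S(P)$.

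Therefore $X=C(W)$ for an $L_\infty$-algebra $W=P[-1]$. By (Q1), $\xi$ induces a map $\mathrm{Def}_W\to F$. It is bijective on tangent spaces by (Q3) and the properties of $\xi_*$, so it is an isomorphism by (Q2). Finally, replace $W$ by a quasi-isomorphic DGLA, using (Q4) and (Q2). ∎

## 4. Proof of Theorem 1(b) and (c)

Let $W$ be a minimal model of $L$ and put $X=C(W)$. By (Q1), (Q3) and (Q4), the map in question is
$$\Phi:MC(M_X)/\exp(M_X^0)\longrightarrow\mathrm{Def}_M\langle X\rangle.$$

**Proof of (b).** Here $X$ is the union of an increasing sequence of finite subcoalgebras. Since $MC_M\to\mathrm{Def}_M$ is smooth, an element of $\mathrm{Def}_M\langle X\rangle$ has compatible Maurer–Cartan representatives along this sequence. ∎

**Proof of (c).** We use Zorn's lemma twice, with the following extension step.

Given a subcoalgebra $Y\subsetneq X$, choose a finite $C\not\subset Y$. Factor $C^\vee\to(C\cap Y)^\vee$ into small extensions with one-dimensional kernels. This gives a finite $D\subset X$ such that $Y'=Y+D$ satisfies $\dim Y'/Y=1$ and $\Delta Y'\subset Y\otimes Y$.

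The ideal $\mathfrak z=\ker(M_{Y'}\to M_Y)$ is central. As a complex it is a shift of $M$. For any subcoalgebra $C$ with $D\subset C\subset Y'$, we have
$$M_{Y'}=M_Y\times_{M_{C\cap Y}}M_C,\tag{2}$$
so we may also regard $\mathfrak z$ as an ideal of $M_C$. Since $H^j(\mathfrak z)$ is finite-dimensional, we have:

$(*)$ *A downward directed family of cosets of subspaces lying between $B^j(\mathfrak z)$ and $Z^j(\mathfrak z)$ has a smallest member.*

*Surjectivity.* Given $\xi\in\mathrm{Def}_M\langle X\rangle$, take a maximal pair $(Y,\eta)$ such that $\eta\in MC(M_Y)$ represents $\xi|_Y$. Suppose $Y\ne X$.

For finite $C$ with $D\subset C\subset Y'$, let $\Sigma_C$ be the set of extensions $\eta'\in MC(M_{Y'})$ of $\eta$ that represent $\xi$ on $C$. These sets decrease as $C$ grows. They are nonempty by smoothness and (2).

Fix $\eta'\in\Sigma_C$. For $z\in\mathfrak z^1$ and $a\in M_C^0$, formula (1) shows that $\exp(a)\cdot\eta'=\eta'+z$ holds on $C$ exactly when $d_{\eta'}a=-z$. Hence
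$$\Sigma_C=\eta'+(\mathfrak z^1\cap d_{\eta'}M_C^0).$$
By $(*)$ with $j=1$, the sets $\Sigma_C$ have a common element. This contradicts maximality.

*Injectivity.* Let $\eta,\zeta\in MC(M_X)$ have the same image under $\Phi$. For finite $C\subset X$, the set
$$\mathrm{Iso}(C)=\{b\in M_C^0:\exp(b)\cdot\eta|_C=\zeta|_C\}$$
is nonempty. By (1), it is a left coset of $\mathfrak s_C=\ker(d_\eta:M_C^0\to M_C^1)$ for the Baker–Campbell–Hausdorff product.

Consider pairs $(Y,a)$ with $a\in M_Y^0$ such that, for every finite $C\subset X$, the element $a|_{C\cap Y}$ extends to an element of $\mathrm{Iso}(C)$. The zero pair qualifies. So does the union of a chain of such pairs, because its intersection with a finite $C$ is attained at some member of the chain. Take a maximal pair and suppose $Y\neq X$.

For finite $C$ with $D\subset C\subset X$, let $\Sigma_C$ be the set of extensions $a'\in M_{Y'}^0$ of $a$ such that $a'|_{C\cap Y'}$ extends to an element of $\mathrm{Iso}(C)$. These sets decrease as $C$ grows. They are nonempty by (2), applied to $C\cap Y'$.

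Let $\bar{\mathfrak s}_C$ be the image of $\mathfrak s_C$ in $M_{C\cap Y'}^0$. Since $\mathfrak z$ is central, for any $a'\in\Sigma_C$ we have
$$\Sigma_C=a'+(\mathfrak z^0\cap\bar{\mathfrak s}_C).$$
The subspace in parentheses lies in $Z^0(\mathfrak z)$. It contains $B^0(\mathfrak z)$, as one sees by lifting an element of $\mathfrak z^{-1}$ to $M_C^{-1}$ and applying $d_\eta$. Now $(*)$ contradicts maximality. So $Y=X$, and $\exp(a)\cdot\eta=\zeta$. ∎

## 5. A cocycle on $\omega_n$

Let $J$ be a nonempty linearly ordered set. Let $\mathrm{Ch}_\bullet(J)$ be the augmented chain complex over $\mathbb K$ of the full simplex on $J$. Thus $\mathrm{Ch}_p(J)$ has as basis the tuples $\alpha_0<\dots<\alpha_p$, and $\mathrm{Ch}_{-1}(J)=\mathbb K$. This complex is exact; write $Z_p(J)$ for its cycles. Weakly increasing maps induce chain maps, with degenerate simplices sent to zero.

Fix $n\ge0$. For $\alpha<\omega_n$ put
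$$N=\mathrm{Ch}_n(\omega_n),\qquad N_\alpha=Z_n([\alpha,\omega_n)),\qquad P_\alpha=N/N_\alpha.$$
Then $\dim N=\aleph_n$. The subspaces $N_\alpha$ decrease, so there are projections $P_\beta\to P_\alpha$ for $\alpha\le\beta$.

For $s\subset\omega_n$, define a complex by
$$K^{-1}(s)=N,\qquad K^p(s)=\prod_{\alpha_0<\dots<\alpha_p\text{ in }s}P_{\alpha_0}\quad(p\ge0),$$
$$(\delta c)(\alpha_0,\dots,\alpha_{p+1})=\sum_i(-1)^ic(\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_{p+1}),$$
where all terms are projected to $P_{\alpha_0}$.

**Lemma 5.** *If $s$ is finite, then $H^p(K(s))=0$ for all $p\ge0$.*

*Proof.* We may assume $s\ne\emptyset$. Put $\mu=\max s$. A $0$-cocycle $c$ equals $\delta\nu$ for any lift $\nu\in N$ of $c(\mu)$. For $p\ge1$, a $p$-cocycle $c$ equals $\delta b$, where $b(\sigma)=(-1)^pc(\sigma,\mu)$ if $\mu\notin\sigma$, and $b(\sigma)=0$ otherwise. ∎

Define $\gamma\in K^n(\omega_n)$ by $\gamma(\sigma)=\sigma\bmod N_{\min\sigma}$. It is a cocycle, because $\partial\sigma'\in N_{\min\sigma'}$ for every $(n+1)$-simplex $\sigma'$.

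**Lemma 6** (after Osofsky and Mitchell). *The cocycle $\gamma$ is not a coboundary.*

*Proof.* An *$n$-section* on a well-ordered set $J$ is a linear map $b:Z_{n-1}(J)\to\mathrm{Ch}_n(J)$ such that $\partial b=\mathrm{id}$ and
$$b\big(Z_{n-1}(J_{\ge\alpha})\big)\subset\mathrm{Ch}_n(J_{\ge\alpha})\quad\text{for all }\alpha\in J.$$

Suppose $\gamma=\delta\beta$. Lifting the values of $\beta$ to $N$ gives a linear map $b:\mathrm{Ch}_{n-1}(\omega_n)\to N$ with $\sigma-b\partial\sigma\in N_{\min\sigma}$ for every $n$-simplex $\sigma$. The chain complex of each tail $[\alpha,\omega_n)$ is exact, so $b$ restricts to an $n$-section.

We show by induction that no ordinal of cofinality $\omega_n$ has an $n$-section. If $J'\subset J$ is cofinal, the retraction $\alpha\mapsto\min J'_{\ge\alpha}$ turns an $n$-section on $J$ into one on $J'$. So it suffices to treat $\omega_n$ itself.

For $n=0$, the chain $b(1)$ is supported in every tail. It is therefore zero, contradicting $\partial b(1)=1$.

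Let $n\ge1$ and let $b$ be an $n$-section on $\omega_n$. For each $\alpha<\omega_n$, regularity gives $\alpha'<\omega_n$ with $\alpha'>\alpha$ and $b(Z_{n-1}(\alpha))\subset\mathrm{Ch}_n(\alpha')$. Iterating $\omega_{n-1}$ times gives $\mu<\omega_n$ of cofinality $\omega_{n-1}$ with
$$b(Z_{n-1}(\mu))\subset\mathrm{Ch}_n(\mu).$$

Put $q(\alpha)=\min(\alpha,\mu)$. For $c\in\mathrm{Ch}_{n-1}(\mu)$, let $c*\mu$ be obtained by appending the vertex $\mu$. Then $\partial(c*\mu)=(\partial c)*\mu+(-1)^nc$. There is a unique decomposition
$$q_*b\,\partial(c*\mu)=u(c)+v(c)*\mu,\qquad u(c)\in\mathrm{Ch}_n(\mu),\quad v(c)\in\mathrm{Ch}_{n-1}(\mu).$$
The linear map $v$ has three properties.

- Applying $\partial$ and comparing the terms containing $\mu$ gives $\partial v(c)=\partial c$.
- If $\partial c=0$, then $v(c)=0$, by the choice of $\mu$.
- If $c$ is supported in $[\alpha,\mu)$, then so is $v(c)$.

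Hence $\partial c\mapsto v(c)$ is an $(n-1)$-section on $\mu$. This contradicts the induction hypothesis. ∎

## 6. Proof of Theorem 2

### 6.1. The Lie algebra

Keep the notation of Section 5. Let $V$ have basis $(v_\alpha)_{\alpha<\omega_n}$, placed in degree $1$. For $\sigma=(\alpha_1<\dots<\alpha_p)$, write $v_\sigma=v_{\alpha_1}\wedge\dots\wedge v_{\alpha_p}$. Put
$$E_0=N,\qquad E_p=\bigoplus_{|\sigma|=p}v_\sigma\otimes P_{\min\sigma}\quad(p\ge1),$$
and place $E_p$ in degree $p+1$. Since the $N_\alpha$ decrease, $\bigoplus E_p$ is a quotient module of $\Lambda V\otimes N$ over the exterior algebra $\Lambda V$.

Fix $m\in\{1,2\}$ and let $E=E_0\oplus\dots\oplus E_m$ be the truncated quotient module. Define
$$L=V\oplus\mathbb Kw\oplus E,\qquad \deg w=2,\qquad d=0.$$
Up to graded antisymmetry, the only nonzero brackets are $[v,e]=ve$ for $v\in V$ and $e\in E$. Thus $L$ has dimension $\aleph_n$ and lies in degrees $1,\dots,m+1$. For finite $s\subset\omega_n$, let $L_s$ be the subalgebra spanned by $w$, $E$ and the $v_\alpha$ with $\alpha\in s$.

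Write an element $x+w\otimes u+y$ of $(L\otimes A)^1$ as $(x,u,y)$, where
$$x=\sum v_\alpha\otimes x_\alpha,\quad x_\alpha\in A^0,\qquad u\in A^{-1},\qquad y\in(E\otimes A)^1.$$
The Maurer–Cartan equations are $dx=0$, $du=0$ and $d_xy=0$.

Suppose that $x$ is supported in $s$ and that $dx=du=0$. For $c\in K^{p-1}(s)$ put
$$c\langle x,u\rangle=\sum_{\sigma\subset s,\ |\sigma|=p}v_\sigma c(\sigma)\otimes\Big(\prod_{\alpha\in\sigma}x_\alpha\Big)u\ \in E_p\otimes A.$$
This is $c\otimes u$ for $p=0$, and is interpreted as zero for $p>m$. The $v_\alpha$ anticommute and the $x_\alpha$ commute, so
$$d_x\big(c\langle x,u\rangle\big)=(\delta c)\langle x,u\rangle.\tag{3}$$
Since $E$ is an abelian ideal, (1) and (3) give, for $\nu\in N$ and a Maurer–Cartan element $(x,u,y)$,
$$\exp(-\nu\otimes u)\cdot(x,u,y)=\big(x,u,y+(\delta\nu)\langle x,u\rangle\big).\tag{4}$$

### 6.2. Twists and test algebras

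In §§6.2–6.4 we take $m=1$. By (3), each $c\in K^0(s)$ defines a natural automorphism of $MC_{L_s}$,
$$\tau_c(x,u,y)=(x,u,y+c\langle x,u\rangle).$$
By (Q1) it induces an automorphism of $\mathrm{Def}_{L_s}$. We have $\tau_c\tau_{c'}=\tau_{c+c'}$, and $\tau_c$ is the identity on algebras with zero product. Lemma 5 and (4) give
$$\delta c=0\quad\Longrightarrow\quad\tau_c=\mathrm{id}\text{ on }\mathrm{Def}_{L_s}.\tag{5}$$

For finite $s$, let $A_s\in\mathbf C$ have basis
$$\epsilon,\qquad\theta_\alpha,\qquad\theta_\alpha\epsilon\qquad(\alpha\in s),$$
with $\deg\epsilon=-1$, $\deg\theta_\alpha=0$, $\epsilon^2=\theta_\alpha\theta_{\alpha'}=0$ and $d=0$. For $s'\subset s$ there is a projection $A_s\to A_{s'}$. The algebra $A_s$ is the fibre product of the $A_{\{\alpha\}}$, for $\alpha\in s$, over $A_\emptyset=\mathbb K\epsilon$.

For $\eta=(x,u,y)\in MC_L(A_s)$, let $y_0$ be the $E_0$-component of $y$. Call $\eta$ *standard* if
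$$x=\sum_{\alpha\in s}v_\alpha\otimes\theta_\alpha,\qquad u=\epsilon,\qquad y_0=0.$$
In that case define $c_\eta\in K^0(s)$ by letting $c_\eta(\alpha)\in P_\alpha$ be the component of $y$ in $v_\alpha P_\alpha\otimes\theta_\alpha\epsilon$. Let $\eta_s$ be the standard element with $y=0$.

**Lemma 7.** *Twists and gauge transformations over $A_s$ preserve $x$, $u$ and $y_0$. For standard $\eta$:*

1. *The twist $\tau_c$ adds $c|_s$ to $c_\eta$.*
2. *The gauge transformation $\exp(a)$ subtracts $\delta\nu$ from $c_\eta$, where $\nu\otimes\epsilon$ is the component of $a$ in $N\otimes\epsilon$.*

*Proof.* The statements about twists follow from the definition. All differentials vanish and $[L,L]\subset E_1$ is central, so (1) reads $\exp(a)\cdot\eta=\eta-[\eta,a]$, with $[\eta,a]\in E_1\otimes A_s$. For standard $\eta$ we have $[\eta,a]=\sum_{\alpha\in s} v_\alpha\nu\otimes\theta_\alpha\epsilon$. ∎

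### 6.3. Proof of Theorem 2(a)

Take $n=2$. The letters $r,s,t$ denote finite subsets of $\omega_2$.

**Construction.** By Lemma 5, choose $\beta_s\in K^1(s)$ with $\delta\beta_s=\gamma|_s$. By Lemma 5 again, for $s\subset t$ choose $c_{st}\in K^0(s)$ with
$$\delta c_{st}=\beta_t|_s-\beta_s,\qquad c_{ss}=0.$$
Let $j_{st}:\mathrm{Def}_{L_s}\to\mathrm{Def}_{L_t}$ be $\tau_{c_{st}}$ followed by the map induced by the inclusion.

For $r\subset s\subset t$, the cochain $c_{rs}+c_{st}|_r-c_{rt}$ is a cocycle. Hence $j_{st}j_{rs}=j_{rt}$ by (5), and we may define
$$F=\varinjlim_s\,(\mathrm{Def}_{L_s},j_{st}).$$
Filtered colimits of sets commute with finite limits and preserve surjections. So $F$ is a deformation functor. Twists act trivially on tangent spaces, so $T^iF=L^i$. Thus $TF$ has dimension $\aleph_2$ and lies in degrees $1,2$.

**An invariant.** By Lemma 7, the components $x,u,y_0$ of an element $\xi\in F(A_s)$ are well defined. It therefore makes sense to call $\xi$ standard. Represent a standard $\xi$ by $\eta\in MC_{L_t}(A_s)$ with $t\supset s$, and put
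$$B(\xi)=\beta_t|_s-\delta c_\eta\in K^1(s).$$
A gauge transformation does not change $\delta c_\eta$. Applying $j_{tt'}$ adds $\delta c_{tt'}|_s$ to both $\beta_t|_s$ and $\delta c_\eta$. So $B(\xi)$ is well defined. It commutes with restriction to subsets of $s$, and
$$\delta B(\xi)=\gamma|_s.\tag{6}$$

**The contradiction.** Suppose that $G$ preserves finite limits and that $G\to F$ is smooth. By (Q1), such a $G$ exists if $F$ is geometric.

For $|s|\le1$, let $\xi_s\in F(A_s)$ be the class of $\eta_s\in MC_{L_s}(A_s)$. Each $\xi_{\{\alpha\}}$ restricts to $\xi_\emptyset$, because twists are trivial on $A_\emptyset$.

By smoothness, lift $\xi_\emptyset$ to $g_\emptyset\in G(A_\emptyset)$. Then lift each $\xi_{\{\alpha\}}$ to an element of $G(A_{\{\alpha\}})$ lying over $g_\emptyset$. Since $G$ preserves fibre products, these lifts determine a compatible family $g_s\in G(A_s)$ for all finite $s$.

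Let $\xi_s\in F(A_s)$ be the image of $g_s$. Its components $x,u,y_0$ are determined by their restrictions to the $A_{\{\alpha\}}$, so $\xi_s$ is standard. The cochains $B(\xi_s)$ are compatible, and they glue to some $\beta\in K^1(\omega_2)$. By (6), $\delta\beta=\gamma$. This contradicts Lemma 6. ∎

This argument uses only the algebras $A_s$ and $0$. Hence even the restriction of $F$ to nonpositively graded algebras is not the restriction of any $\mathrm{Def}_M$.

### 6.4. Proof of Theorem 2(c)

Take $n=0$. Then $\tau_\gamma$ is a natural automorphism of $MC_L=h_{C(L)}$. By Yoneda's lemma it is an $L_\infty$-automorphism of $L$. Every Maurer–Cartan element comes from some $L_s$, so $\tau_\gamma$ induces the identity of $\mathrm{Def}_L$ by (5).

Suppose that $\tau_\gamma$ is the identity in $[L,L]$. By (Q4), some $a\in L_{C(L)}^0$ gives a gauge equivalence from the identity to $\tau_\gamma$. Pull $a$ back along the compatible maps $\eta_s:A_s^\vee\to C(L)$. We obtain compatible elements $a_s$ with $\exp(a_s)\cdot\eta_s=\tau_\gamma\eta_s$.

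Their component $\nu\otimes\epsilon$ in $N\otimes\epsilon$ does not depend on $s$. Lemma 7 then gives $\gamma=-\delta\nu$, contradicting Lemma 6. ∎

### 6.5. Proof of Theorem 2(b)

Take $n=1$ and $m=2$. The codifferential of $C(L)$ has a single Taylor component $Q_2$. Add a component $Q_3$, defined by
$$Q_3(v_\alpha\odot v_\beta\odot w)=\pm(v_\alpha\wedge v_\beta)\,\gamma(\alpha,\beta)\qquad(\alpha<\beta).$$
It is zero on $v_\alpha\odot v_\alpha\odot w$ and on all summands other than $V\odot V\odot w$.

The values of $Q_3$ lie in the central subspace $E_2$. Moreover $Q_3$ vanishes when an argument lies in $E$, which contains the values of both $Q_2$ and $Q_3$. So the new coderivation has square zero, and it defines a minimal $L_\infty$-algebra $W$. Choose the overall sign so that its Maurer–Cartan equations are
$$dx=du=0,\qquad d_xy+\gamma\langle x,u\rangle=0.$$
Let $L'$ be a DGLA quasi-isomorphic to $W$. Then $H(L')\cong L$ as graded Lie algebras.

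**The functors are isomorphic.** For finite $s$, choose $c_s\in K^0(s)$ with $\delta c_s=\gamma|_s$. Define $MC_W(A)\to\mathrm{Def}_L(A)$ by
$$(x,u,y)\longmapsto\big[(x,u,y+c_s\langle x,u\rangle)\big],$$
where $s$ contains the support of $x$. The new triple is a Maurer–Cartan element of $L\otimes A$ by (3).

For $s\subset t$, the cochain $c_t|_s-c_s$ is a cocycle. By Lemma 5 and (4), the class is therefore independent of $s$. So the map is natural in $A$. On $\mathbb K[i-1]$ it is the identity of $L^i$. By (Q1) and (Q2),
$$\mathrm{Def}_{L'}\cong\mathrm{Def}_W\cong\mathrm{Def}_L.$$

**$L'$ is not formal.** Otherwise (Q4) gives an $L_\infty$-isomorphism $f:L\to W$. Its linear part is a Lie automorphism of $L$. After precomposing with the inverse of that automorphism, we may assume $f_1=\mathrm{id}$.

The codifferential of $C(L)$ kills $v_\alpha\odot v_\beta\odot w$, and $w$ is central. So for $\alpha<\beta$ the morphism equation on this element reads
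$$[v_\alpha,f_2(v_\beta\odot w)]+[v_\beta,f_2(v_\alpha\odot w)]=\pm(v_\alpha\wedge v_\beta)\,\gamma(\alpha,\beta),$$
with a sign independent of $\alpha$ and $\beta$.

Let $c(\alpha)\in P_\alpha$ be the $v_\alpha P_\alpha$-component of $f_2(v_\alpha\odot w)$. Taking the $(v_\alpha\wedge v_\beta)P_\alpha$-component of the equation gives $c(\beta)-c(\alpha)=\pm\gamma(\alpha,\beta)$ in $P_\alpha$. Thus $\gamma=\pm\delta c$, contradicting Lemma 6. ∎

## 7. Schlessinger's theorem

Let $\mathbf{Art}\subset\mathbf C$ consist of the algebras concentrated in degree $0$. These are the maximal ideals of local Artinian $\mathbb K$-algebras with residue field $\mathbb K$. Let $F:\mathbf{Art}\to\mathbf{Set}$ satisfy (D0), and put $t_F=F(\mathbb K[0])$.

Schlessinger's condition (H1) is the surjectivity in (D1). His condition (H2) is that $F(A\times\mathbb K[0])\to F(A)\times t_F$ is bijective. A *hull* is a smooth map $h_X\to F$ that is bijective on tangent spaces, where $X$ is a coalgebra in degree $0$, that is, the dual of a pro-Artinian algebra. Schlessinger [S] constructs a hull from (H1), (H2) and $\dim t_F<\infty$.

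**Theorem 8.** *If $F$ satisfies (H1), (H2) and $\dim t_F\le\aleph_1$, then $F$ has a hull. There is a functor satisfying (H1) and (H2), with $\dim t_F=\aleph_2$, that has no hull.*

*Proof.* Lemma 4 and operation (A) use only (H1). Write $t_F$ as the union of a continuous increasing chain of countable subspaces $T_\alpha$, for $\alpha<\omega_1$, with $T_0=0$.

We build an increasing chain of pairs $(X_\alpha,\xi_\alpha)$ such that $T_\alpha\subset X_\alpha\subset\bar S(T_\alpha)$ and $(\xi_\alpha)_*$ is the inclusion $T_\alpha\subset t_F$. At limit ordinals take unions. At a successor $\alpha$, first adjoin the new tangent vectors by (A). Then extend, by Zorn's lemma, to a maximal pair inside $\bar S(T_\alpha)$. The union $(X,\xi)$ is bijective on tangent spaces.

It suffices to check smoothness on small extensions with one-dimensional kernel. Let $C\subset D$ be dual to such an extension. Let $f:C\to X$ be a morphism, and let $\eta\in F\langle D\rangle$ extend $f^*\xi$. Choose a successor $\alpha$ with $f(C)\subset X_\alpha$, and form the pushout $Y=X_\alpha\sqcup_CD$. Apply (H1) to $f(C)\sqcup_CD$, and then Lemma 4. This gives $\xi'\in F\langle Y\rangle$ inducing both $\xi_\alpha$ and $\eta$.

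By cofreeness, the inclusion of $X_\alpha$ extends to a morphism $Y\to\bar S(T_\alpha)$. By maximality this morphism is not injective, so it kills a nonzero primitive $p$. Hence $Y=X_\alpha\oplus\mathbb Kp$. Map $Y$ to $X$ by the inclusion on $X_\alpha$ and by $p\mapsto\xi'_*(p)\in t_F$. By (H2), this map pulls $\xi$ back to $\xi'$. The composite $D\to Y\to X$ is the required lift.

For the counterexample, repeat §§6.1–6.3 with the degrees of $w$ and $E$ lowered by one and with $\deg\epsilon=0$. Now $u\in A^0$ and $A_s\in\mathbf{Art}$, and $y_0$ vanishes automatically over $A_s$. Formulas (3)–(6) and Lemma 7 are unchanged. The restriction of the resulting deformation functor to $\mathbf{Art}$ satisfies (H1) and (H2). Its tangent space is $V\oplus\mathbb Kw\oplus E_1$, of dimension $\aleph_2$. A hull $G=h_X$ would preserve finite limits, and the last step of §6.3 would again contradict Lemma 6. ∎
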